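\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\pt}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\FMF}{\MF^2_{\dagger}}
\newcommand{\QD}{\operatorname{QD}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\hor}{\mathbf{H}}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{definition}[theorem]{\rm\bf Definition}
\newtheorem{question}[theorem]{\rm\bf Question}
\newtheorem{remark}[theorem]{\rm\bf Remark}

\begin{document}

\title[Foliations at infinity near the Fuchsian locus]
{Foliations at infinity near the Fuchsian locus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choudhury and Markovi\'c proved that the two measured foliations at infinity of
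a quasi-Fuchsian manifold near the Fuchsian locus form a filling pair, and that
all small multiples of a given filling pair arise in this way. We give a short
proof of their theorem. Up to conjugation, the Schwarzians at the two ends are
the values at $(X,Y)$ and $(Y,X)$ of one smooth map which vanishes on the
diagonal, so the chain rule makes them opposite to first order. The theorems of
Gardiner--Masur and Brouwer then give both statements. We use neither
Teichm\"uller geodesics nor a formula for the derivative of the Bers embedding.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and conventions}
Let $\Sigma$ be a closed oriented surface of genus $g\ge 2$, and put $d=6g-6$.
We write
\begin{align*}
\Teich&=\text{the Teichm\"uller space of $\Sigma$},\\
\QD&=\text{the bundle over $\Teich$ of holomorphic quadratic differentials},\\
\QD_0&=\text{the complement of the zero section in $\QD$},\\
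\MF&=\text{the space of classes of non-zero measured foliations on $\Sigma$},\\
\FMF&=\text{the set of filling pairs in $\MF^2=\MF\times\MF$},\\
\QF&=\text{the space of marked quasi-Fuchsian structures on $\Sigma\times\R$},\\
\F&=\text{the Fuchsian locus in $\QF$}.
\end{align*}
Here $(\alpha_1,\alpha_2)$ is called filling if
$i(\alpha_1,\nu)+i(\alpha_2,\nu)>0$ for all $\nu\in\MF$. Scaling the measures
does not affect this condition. The horizontal foliation of a non-zero
holomorphic quadratic differential $\phi$, with the transverse measure
$|\operatorname{Im}\sqrt{\phi}|$, defines a class $\hor(\phi)\in\MF$. Thus
$\hor(-\phi)$ is the vertical foliation, and
\begin{equation}\label{eq-scale}
\hor(t^2\phi)=t\,\hor(\phi),\qquad t>0.
\end{equation}

The space $\Teich$ is diffeomorphic to $\R^d$, so the smooth vector bundle
$\QD$ is trivial. We choose any diffeomorphism and any smooth trivialisation,
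and from now on
$$
\Teich=\R^d,\qquad\quad \QD=\R^d\times\R^d .
$$
The differential on $X$ with fibre coordinate $u$ is written $(X,u)$.

\subsection{Simultaneous uniformisation and mirror symmetry}
For $Y\in\Teich$, let $\ov{Y}$ be the conjugate complex structure on $\Sigma$.
By Bers' theorem \cite{bers} we may identify $\QF$ with $\Teich\times\Teich$.
The point $(X,Y)$ stands for the manifold $\mathbb{H}^3/\Gamma$ whose two
domains of discontinuity satisfy $\Omega^+/\Gamma=X$ and
$\Omega^-/\Gamma=\ov{Y}$. The locus $\F$ is the diagonal.

The Schwarzian derivatives of Riemann maps $\D\to\Omega^\pm$ descend to
holomorphic quadratic differentials $\q^+(X,Y)$ on $X$ and $\q^-(X,Y)$ on
$\ov{Y}$. They vanish exactly when $X=Y$. The map $\ov{Y}\mapsto\q^+(X,Y)$ is
the Bers embedding based at $X$. A well-known symmetry allows us to work with
$\q^+$ alone.

\begin{proposition}\label{prop-mirror}
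If $X\ne Y$, then $\hor(\q^-(X,Y))=\hor(\q^+(Y,X))$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of $(X,Y)$, and let $c(z)=\ov{z}$. The quotients of
$c(\Omega^-)$ and $c(\Omega^+)$ by $c\Gamma c$ are $Y$ and $\ov{X}$, so
$c\Gamma c$ is the group of $(Y,X)$. If $f$ is a Riemann map onto $\Omega^-$,
with Schwarzian $Sf$, then $c\circ f\circ c$ is a Riemann map onto
$c(\Omega^-)$, with Schwarzian $\ov{Sf(\ov{z})}$. Hence $\q^+(Y,X)$ and
$\q^-(X,Y)$ are complex conjugate tensors on $\Sigma$. Conjugating $\phi$ does
not change $|\operatorname{Im}\sqrt{\phi}|$.
\end{proof}

\subsection{The foliations at infinity}
The following invariant was introduced by Schlenker \cite{schlenker}, who
related it to the variation of the renormalised volume.

\begin{definition}
The map $\lambda:\QF\setminus\F\to\MF^2$ assigns to a manifold $M$ its pair of
measured foliations at infinity,
$\lambda(M)=\big(\hor(\q^+(M)),\hor(\q^-(M))\big)$.
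\end{definition}

\begin{question}[Schlenker]\label{question}
Which pairs are values of $\lambda$? Are they all filling? Is $\lambda$
injective?
\end{question}

These questions are modelled on the theory of the bending laminations of the
convex core. In that setting the possible pairs were determined by
Bonahon--Otal \cite{b-o}. Injectivity was proved near $\F$ by Bonahon
\cite{bonahon}, who blew up the Fuchsian locus, and in general by
Dular--Schlenker \cite{d-s}. Choudhury \cite{choudhury} adapted Bonahon's method
to $\lambda$, and realised the small multiples of a filling pair of arational
foliations, uniquely near $\F$. Choudhury--Markovi\'c \cite{c-m} then answered
the first two parts of Question \ref{question} near $\F$ with no restriction on
the foliations.

\subsection{The main results}
Our purpose is to give a simpler proof of their result
\cite[Theorem 1.9]{c-m}.

\begin{theorem}[Choudhury--Markovi\'c]\label{thm-main}
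The Fuchsian locus has an open neighbourhood $N\subset\QF$ for which
$U=N\setminus\F$ has the following two properties.
\begin{enumerate}
\item The pair $\lambda(M)$ is filling for every $M\in U$.
\item For each $(\alpha_1,\alpha_2)\in\FMF$ there is $t_0>0$ such that, whenever
$0<t<t_0$, some $M\in U$ satisfies $\lambda(M)=(t\alpha_1,t\alpha_2)$.
\end{enumerate}
\end{theorem}

Both parts come from one statement. Let $E=\R^d\times(\R^d\setminus\{0\})$. For
$(X,v)\in E$ and $t>0$ we set
$$
\lambda_t(X,v)=\frac{1}{t}\,\lambda(X,X+t^2v).
$$

\begin{theorem}\label{thm-limit}
The map $(X,v,t)\mapsto\lambda_t(X,v)$ extends to a continuous map
$E\times[0,\infty)\to\MF^2$, and $\lambda_0$ is a homeomorphism from $E$ onto
$\FMF$.
\end{theorem}

\subsection{Outline and comparison with the original proof}
The plan of rescaling $\lambda$, recognising the Gardiner--Masur map in the
limit, and concluding by topology is taken from \cite{c-m}. Theorem
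\ref{thm-limit} takes the place of Theorems 1.10 and 1.11 there. What is new is
the way the limit is obtained.

In \cite{c-m} one leaves $\F$ along Teichm\"uller geodesics. This calls for
Teichm\"uller's theorem, harmonic Beltrami differentials, Bers' formula for the
derivative of his embedding, a comparison of the tangent vectors at the two ends
of a short geodesic, and a non-linear homeomorphism of $\QD_0$ relating the
Teichm\"uller and harmonic descriptions of a tangent vector.

We leave $\F$ along straight lines in an arbitrary chart, and all these steps
disappear. The derivative of the Bers embedding only has to be invertible, and
the opposite signs at the two ends come from differentiating $\q^+(X,X)=0$.
Part (1) then follows by letting $v$ range over the unit sphere. Part (2) follows
from a standard use of Brouwer's fixed point theorem, which replaces the degree
lemma \cite[Lemma 5.1]{c-m}. We use no result of \cite{c-m}. The two classical
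theorems on which we rely, both also used there, are stated in Section
\ref{sec-classical}.

\section{The Bers embedding and the Gardiner--Masur map}\label{sec-classical}

This section states the two classical theorems in the form in which we apply
them.

\subsection{The Bers embedding}
Define $b:\R^d\times\R^d\to\R^d$ by $\q^+(X,Y)=(X,b(X,Y))$.

\begin{theorem}[Bers]\label{thm-bers}
The map $b$ is smooth, and $b(X,X)=0$. For each $X$, the map $b(X,\cdot)$ is a
diffeomorphism onto an open subset of $\R^d$.
\end{theorem}

The last assertion is the Bers embedding theorem \cite[Chapter 6]{i-t}. For
smoothness in both variables, recall that the projective structure $P(X,Y)$ of
$\Omega^+/\Gamma$ depends holomorphically on $(X,\ov{Y})$, and that
$\q^+(X,Y)=P(X,Y)-P(X,X)$ in the holomorphic affine bundle of projective
structures over $\Teich$. See \cite[\S\S 2.2 and 3.1]{loustau} or
\cite[\S 3]{dumas}.

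\subsection{The Gardiner--Masur map}
For $\phi\in\QD_0$ put $\gamma(\phi)=(\hor(\phi),\hor(-\phi))$.

\begin{theorem}[Hubbard--Masur, Gardiner--Masur]\label{thm-gm}
The map $\hor:\QD_0\to\MF$ is continuous. The set $\FMF$ is open in $\MF^2$, and
$\gamma$ is a homeomorphism from $\QD_0$ onto $\FMF$.
\end{theorem}

Continuity of $\hor$ is in \cite{h-m}, and $\gamma$ is a bijection onto $\FMF$ by
\cite{g-m}. Since $\QD_0$ and $\MF^2$ are both manifolds of dimension $2d$ (see
\cite{flp} for the latter), invariance of domain gives the remaining assertions.

\section{Rescaling $\lambda$ and the proof of Theorem \ref{thm-limit}}

We now write a formula for $\lambda_t$ which still makes sense at $t=0$. By
Proposition \ref{prop-mirror},
\begin{equation}\label{eq-lambda}
\lambda(X,Y)=\big(\hor(X,b(X,Y)),\ \hor(Y,b(Y,X))\big).
\end{equation}
Let $\pt_1b$ and $\pt_2b$ be the derivatives of $b$ in its first and second
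arguments. The matrix $A(X)=\pt_2b(X,X)$ is invertible by Theorem
\ref{thm-bers}. Differentiating the identity $b(X,X)=0$ gives
\begin{equation}\label{eq-sign}
\pt_1b(X,X)=-A(X).
\end{equation}

As in Hadamard's lemma, we express difference quotients as integrals. For
$(X,v)\in E$ and $t\ge 0$, let
$$
u^+=\int_0^1\pt_2b(X,X+st^2v)\,v\,ds,\qquad
u^-=\int_0^1\pt_1b(X+st^2v,X)\,v\,ds.
$$
These vectors depend continuously on $(X,v,t)$. For $t>0$ the fundamental
theorem of calculus gives
\begin{equation}\label{eq-quot}
t^2u^+=b(X,X+t^2v),\qquad t^2u^-=b(X+t^2v,X),
\end{equation}
while at $t=0$ we have $u^\pm=\pm A(X)v$ by (\ref{eq-sign}). In both cases
$u^\pm\ne 0$. Therefore
$$
(X,v,t)\longmapsto\big(\hor(X,u^+),\ \hor(X+t^2v,u^-)\big)
$$
is a continuous map $E\times[0,\infty)\to\MF^2$. For $t>0$ it equals
$\lambda_t(X,v)$, by (\ref{eq-scale}), (\ref{eq-lambda}) and (\ref{eq-quot}).
Its value at $t=0$ is
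$$
\lambda_0(X,v)=\big(\hor(X,A(X)v),\ \hor(X,-A(X)v)\big)=\gamma(X,A(X)v).
$$
The map $(X,v)\mapsto(X,A(X)v)$ is a homeomorphism $E\to\QD_0$, so Theorem
\ref{thm-gm} shows that $\lambda_0$ is a homeomorphism onto $\FMF$. \qed

\section{Proof of Theorem \ref{thm-main}}

In each part we use that an open subset of $E\times[0,\infty)$ which contains
$K\times\{0\}$, with $K$ compact, contains $K\times[0,\epsilon)$ for some
$\epsilon>0$.

\subsection{Part I: filling}
Fix $X_0\in\Teich$, and let $K=\{(X,v):|X-X_0|\le 1,\ |v|=1\}$. Since $\FMF$ is
open, Theorem \ref{thm-limit} provides $\epsilon>0$ such that
$\lambda_t(K)\subset\FMF$ for $0\le t<\epsilon$. Consider the open neighbourhood
$$
N(X_0)=\{(X,Y):|X-X_0|<1,\ |Y-X|<\epsilon^2\}
$$
of $(X_0,X_0)$. Each of its non-Fuchsian points has the form $(X,X+t^2v)$, with
$(X,v)\in K$ and $0<t<\epsilon$. The value of $\lambda$ at this point is
$t\lambda_t(X,v)$, which is filling. Hence (1) holds for
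$N=\bigcup_{X_0\in\Teich}N(X_0)$.

\subsection{Part II: realisation}
Let $\alpha=(\alpha_1,\alpha_2)\in\FMF$. Put $p=\lambda_0^{-1}(\alpha)$, and let
$B\subset E$ be a closed Euclidean ball with centre $p$ and radius $r>0$. Write
$z=(X,v)$. By Theorem \ref{thm-limit}, the conditions
$$
(X,X+t^2v)\in N,\qquad \lambda_t(z)\in\FMF,\qquad
\big|z-\lambda_0^{-1}(\lambda_t(z))\big|<r
$$
define an open subset of $E\times[0,\infty)$ which contains $E\times\{0\}$. So
there is $t_0>0$ such that they hold on $B\times[0,t_0)$. For $0<t<t_0$ the
continuous map
$$
z\longmapsto p+z-\lambda_0^{-1}(\lambda_t(z))
$$
thus sends $B$ into itself. By Brouwer's theorem it has a fixed point $z=(X,v)$,
and at this point $\lambda_t(z)=\lambda_0(p)=\alpha$. The manifold
$M=(X,X+t^2v)$ lies in $U$ and satisfies $\lambda(M)=(t\alpha_1,t\alpha_2)$.
This proves (2). \qed

\begin{remark}
Part II applies to every smaller open neighbourhood of $\F$ as well. Also,
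Proposition \ref{prop-mirror} and Theorem \ref{thm-bers} remain true when
$\q^\pm$ are multiplied by a common non-zero real constant. The proof therefore
covers the opposite sign convention for the Schwarzian, which is the one used in
\cite{schlenker}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bers} L. Bers, \textsl{Simultaneous uniformization.}
Bull. Amer. Math. Soc. 66 (1960), 94--97.

\bibitem{bonahon} F. Bonahon, \textsl{Kleinian groups which are almost Fuchsian.}
J. Reine Angew. Math. 587 (2005), 1--15.

\bibitem{b-o} F. Bonahon, J.-P. Otal, \textsl{Laminations mesur\'ees de plissage
des vari\'et\'es hyperboliques de dimension 3.}
Ann. of Math. 160 (2004), 1013--1055.

\bibitem{choudhury} D. Choudhury, \textsl{Measured foliations at infinity of
quasi-Fuchsian manifolds close to the Fuchsian locus.} arXiv:2111.01614 (2021).

\bibitem{c-m} D. Choudhury, V. Markovi\'c, \textsl{Measured foliations at
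infinity of quasi-Fuchsian manifolds.} arXiv:2505.04111 (2025).

\bibitem{d-s} B. Dular, J.-M. Schlenker, \textsl{Convex co-compact hyperbolic
manifolds are determined by their pleating lamination.} arXiv:2403.10090 (2024).

\bibitem{dumas} D. Dumas, \textsl{Complex projective structures.}
Handbook of Teichm\"uller Theory, Vol. II, Eur. Math. Soc. (2009), 455--508.

\bibitem{flp} A. Fathi, F. Laudenbach, V. Po\'enaru, \textsl{Thurston's Work on
Surfaces.} Mathematical Notes 48, Princeton University Press (2012).

\bibitem{g-m} F. Gardiner, H. Masur, \textsl{Extremal length geometry of
Teichm\"uller space.} Complex Variables Theory Appl. 16 (1991), 209--237.

\bibitem{h-m} J. Hubbard, H. Masur, \textsl{Quadratic differentials and
foliations.} Acta Math. 142 (1979), 221--274.

\bibitem{i-t} Y. Imayoshi, M. Taniguchi, \textsl{An Introduction to
Teichm\"uller Spaces.} Springer (1992).

\bibitem{loustau} B. Loustau, \textsl{The complex symplectic geometry of the
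deformation space of complex projective structures.}
Geom. Topol. 19 (2015), 1737--1775.

\bibitem{schlenker} J.-M. Schlenker, \textsl{Notes on the Schwarzian tensor and
measured foliations at infinity of quasifuchsian manifolds.}
arXiv:1708.01852 (2017).

\end{thebibliography}
\end{document}
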